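\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{mremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\veps}{\varepsilon}
\newcommand{\too}{\rightsquigarrow}

\begin{document}

\title[On the existence of quotients of semialgebraic sets]{On the existence of quotients\\ of semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
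Let $E$ be a semialgebraic equivalence relation on a semialgebraic set $M$ over a real closed field. Brumfiel showed that the quotient $M/E$ exists as a semialgebraic set if $E$ is proper, and Scheiderer determined when it exists if $M$ is locally closed. We solve the existence problem for arbitrary $M$, where Scheiderer's condition is no longer necessary. The quotient exists if and only if $E$ is closed and iterated limits of equivalence classes can be computed along diagonals. Over the real numbers this happens if and only if the topological quotient is metrizable. It follows that the existence of the quotient is decidable and can be tested on two-parameter families of classes. The proof replaces $M$ with a semialgebraic set of limits of classes, on which the relation becomes proper whenever the quotient exists. Both criteria hold in every o-minimal structure over the field in question.
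\end{abstract}

\maketitle

\section*{Introduction and statements of the main results}

The set of classes of a semialgebraic equivalence relation is easily made into a semialgebraic set: one chooses a representative in each class. This procedure ignores the topology. The quotient problem asks when the classes can be parametrized by a semialgebraic set in such a way that its topology is the quotient topology. Classical affirmative cases are: (1) orbit spaces of linear actions of compact groups \cite{ps}; (2) regular spaces obtained by gluing finitely many semialgebraic sets along open subsets \cite{r}; (3) quotients by proper equivalence relations \cite{b}.

Throughout, $R$ is a real closed field, $M\subset R^n$ is a semialgebraic set and $E\subset M\times M$ is a semialgebraic equivalence relation. The class of $x\in M$ is written $E(x)$. A map is \emph{semialgebraic} if its graph is; continuity is assumed only when it is mentioned. A continuous semialgebraic surjection $f:M\to N$ onto a semialgebraic set $N\subset R^m$ is \emph{identifying} if a semialgebraic set $S\subset N$ is closed in $N$ whenever $f^{-1}(S)$ is closed in $M$. A \emph{geometric quotient} of $M$ by $E$ is an identifying map whose fibers are the classes of $E$. It can exist only if $E$ is \emph{closed}, that is, closed in $M\times M$.

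In this work we determine when a geometric quotient exists, with no hypothesis on $M$ or $E$.

\subsection*{The proper case and the locally closed case}
Brumfiel \cite{b} proved that the geometric quotient exists if the projection $E\to M$ is proper, and van den Dries \cite[Ch.~10]{d} extended this to o-minimal structures. Properness is far from necessary. Scheiderer \cite{s} found the exact condition when $M$ is locally closed and $E$ is closed: the geometric quotient exists if and only if
\begin{itemize}
\item[(S)] \emph{there is a semialgebraic set $K\subset M$ such that the second projection $E\cap(K\times M)\to M$ is proper and surjective.}
\end{itemize}
The quotient of $M$ is then a proper quotient of the subset $K$. If $M$ is not locally closed, there are geometric quotients that cannot be obtained from any subset in this way (Example \ref{ex1}). As far as we know, no criterion has been available in that case. We will see that a reduction to Brumfiel's theorem is still possible, if subsets of $M$ are replaced with sets of limits of classes.

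\subsection*{Convergence modulo a relation}
A \emph{curve} in $M$ is a semialgebraic map $\gamma:(0,1)\to M$. Limits of curves are taken as the parameter tends to $0$. Two curves $\gamma,\gamma'$ are \emph{equivalent} if $\gamma'(t)\in E(\gamma(t))$ for all small $t$. For $x\in M$ we write $\gamma\too x$ if some curve equivalent to $\gamma$ converges to a point of $E(x)$.

A \emph{double curve} is a pair $(\sigma,\delta)$, where $\sigma:(0,1)^2\to M$ is semialgebraic, $\delta$ is a curve in $M$, and $\sigma(s,\cdot)\too\delta(s)$ for each $s\in(0,1)$. The \emph{diagonals} of $\sigma$ are the curves $\sigma_\tau(s):=\sigma(s,\tau(s))$, where $\tau:(0,1)\to(0,1)$ is semialgebraic. We write $\sigma\too x$ if there is a semialgebraic $\tau_0:(0,1)\to(0,1)$ such that $\sigma_\tau\too x$ for all $\tau\leq\tau_0$. We say that $E$ has the \emph{diagonal property} if
\begin{equation}\tag{D}\label{D}
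\delta\too x\quad\Longleftrightarrow\quad\sigma\too x
\end{equation}
for every double curve $(\sigma,\delta)$ and every $x\in M$.

\subsection*{Limit models}
After a semialgebraic homeomorphism we may assume, and always do, that $M$ lies in a closed cube $Q\subset R^n$. A \emph{limit model} for $E$ is a triple $(Z,j,\Phi)$ that consists of a closed and bounded semialgebraic set $Z$, a semialgebraic map $j:M\to Z$ with dense image, and a continuous semialgebraic function $\Phi:Z\times Q\to R$ such that
$$
\Phi(j(x),a)=\dist(a,E(x))\qquad\text{for all }x\in M,\ a\in Q.
$$
The map $j$ need not be continuous. For $z\in Z$ put
$$
L_z:=\{a\in M:\ \Phi(z,a)=0\},\qquad B:=\{z\in Z:\ L_z\neq\varnothing\}.
$$
The set $L_z$ is the part of a Hausdorff limit of classes that lies in $M$. If $E$ is closed, each nonempty $L_z$ is contained in a single class (Lemma \ref{limit}). We then obtain a semialgebraic equivalence relation on $B$,
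$$
E^\sharp:=\{(z,z')\in B\times B:\ L_z\text{ and }L_{z'}\text{ lie in the same class of }E\}.
$$

\subsection*{Main results}
Limit models always exist, by Theorem \ref{ext} below. Our main result is the following.

\begin{mthm}[Quotient Theorem]\label{main}
Let $E$ be a closed semialgebraic equivalence relation on an arbitrary semialgebraic set $M$, and let $(Z,j,\Phi)$ be any limit model for $E$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The geometric quotient of $M$ by $E$ exists.
\item[(ii)] $E$ has the diagonal property.
\item[(iii)] $E^\sharp$ is closed in $B\times Z$.
\end{itemize}
If they hold, $E^\sharp$ has a proper quotient $p:B\to N$, and $p\circ j:M\to N$ is the geometric quotient of $M$ by $E$.
\end{mthm}

Over the real numbers the only obstruction is topological.

\begin{mthm}[Topological criterion]\label{top}
Let $R=\R$ and give the set of classes $M/E$ the quotient topology. The following conditions are equivalent.
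\begin{itemize}
\item[(i)] The geometric quotient of $M$ by $E$ exists.
\item[(ii)] $M/E$ is metrizable.
\item[(iii)] $M/E$ is Hausdorff, regular and first countable.
\end{itemize}
If they hold, the geometric quotient $M\to N$ induces a homeomorphism $M/E\to N$.
\end{mthm}

Condition (ii) of Theorem \ref{main} involves only two parameters, and condition (iii) is a first-order statement about the limit model. This has the following consequences. The \emph{saturation} of $S\subset M$ is the union $E(S)$ of the classes that meet $S$.

\begin{mcor}\label{cor1}
\textup{(i)} The geometric quotient of $M$ exists if and only if that of $E(S)$ exists for every semialgebraic set $S\subset M$ with $\dim S\leq2$.

\textup{(ii)} For a real closed extension $F$ of $R$, the geometric quotient of $M$ by $E$ exists if and only if that of $M_F$ by $E_F$ exists.

\textup{(iii)} In a semialgebraic family of pairs $(M_\lambda,E_\lambda)$, the parameters $\lambda$ for which the geometric quotient exists form a semialgebraic set.

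\textup{(iv)} There is an algorithm that, given $M$ and $E$ over the real algebraic numbers, decides whether the geometric quotient exists and constructs it if it does.
\end{mcor}

\begin{mcor}[Orbit spaces]\label{cor2}
Let $R=\R$ and let a semialgebraic Lie group $G$ act continuously and semialgebraically on an arbitrary semialgebraic set $M$. The geometric quotient exists if and only if $M/G$ is Hausdorff and regular. In particular, it exists if the action is proper in the sense of Palais.
\end{mcor}

It is not enough in Corollary \ref{cor2} that $M/G$ be Hausdorff (Example \ref{ex2}).

The existence of limit models is a special case of an extension property. Finitely many bounded continuous semialgebraic functions extend continuously to a suitable semialgebraic compactification, namely the closure of their joint graph (see \cite[\S1]{f}). We need a similar statement for a whole Lipschitz family of functions.

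\begin{mthm}[Simultaneous continuous extension]\label{ext}
Let $T$ be a semialgebraic set, $Q\subset R^n$ a closed cube, and $\varphi:T\times Q\to R$ a bounded semialgebraic function such that $\varphi(t,\cdot)$ is $1$-Lipschitz for each $t\in T$. Then there are a closed and bounded semialgebraic set $Z$, a semialgebraic map $j:T\to Z$ with dense image, and a continuous semialgebraic function $\Phi:Z\times Q\to R$ such that $\Phi(j(t),a)=\varphi(t,a)$ for all $t\in T$ and $a\in Q$.
\end{mthm}

\begin{mremark}
Theorem \ref{ext} is close to known results. The Hausdorff limits of a semialgebraic family form a semialgebraic family by work of Br\"ocker \cite{br}; see \cite{ms,d2} for the o-minimal case. Over $\R$ one can deduce Theorem \ref{ext} from this fact and Walsberg's theorem on definable metric spaces \cite{w}. We give a direct proof over any real closed field. It uses the theorem of Marker and Steinhorn \cite{ms}, as in \cite{d2}. It also uses finitely many bounded functions that account for a given residue field, as in the brimming compactifications of \cite{f}. The idea of studying a quotient through limits of classes is familiar from Chow quotients \cite{k}.
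\end{mremark}

Section \ref{s1} collects the facts that we quote and characterizes identifying maps by a lifting property. Theorem \ref{ext} is proved in Section \ref{s2}. Section \ref{s3} contains examples and the basic properties of limit models. In Section \ref{s4} we prove Theorems \ref{main} and \ref{top} and their corollaries, and we extend the theorems to o-minimal structures.

\section{Preliminaries on semialgebraic sets}\label{s1}

We use the following standard facts freely; see \cite{bcr,d}. Every semialgebraic surjection has a semialgebraic section (\emph{semialgebraic choice}). Every point of the closure of a semialgebraic set is the limit of a curve in that set (\emph{curve selection}). Every bounded curve converges. A semialgebraic map $f$ is continuous at $x$ if and only if $f\circ\gamma\to f(x)$ for every curve $\gamma\to x$. The extension of a semialgebraic set $S$ to a real closed field $F\supset R$ is denoted by $S_F$, and extended functions keep their names.

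\subsection{Proper and identifying maps}
A continuous semialgebraic map $p:X\to Y$ is \emph{proper} if a curve $\gamma$ in $X$ converges in $X$ whenever $p\circ\gamma$ converges in $Y$. This is equivalent to the usual definitions \cite[Ch.~6, \S4]{d}.

\begin{thm}[{Brumfiel \cite{b}; see also \cite[Ch.~10, \S2]{d}}]\label{brum}
Let $E'$ be a semialgebraic equivalence relation on a semialgebraic set $X$ such that the first projection $E'\to X$ is proper. Then there is a proper continuous semialgebraic surjection from $X$ onto a semialgebraic set whose fibers are the classes of $E'$.
\end{thm}

The next lemma is a standard application of curve selection.

\begin{lem}\label{lift}
A continuous semialgebraic surjection $f:M\to N$ is identifying if and only if for every curve $\eta$ that converges in $N$ there is a curve $\gamma$ that converges in $M$ and satisfies $f(\gamma(t))=\eta(t)$ for all small $t$.
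\end{lem}
\begin{proof}
Suppose that $f$ is identifying and $\eta\to y\in N$. If $\eta$ is constant near $0$, take a constant lift. Otherwise there is $\veps>0$ such that $\eta$ is continuous and injective on $(0,\veps]$ and omits $y$ there. The closure of $S:=\eta((0,\veps])$ is $S\cup\{y\}$, so $f^{-1}(S)$ is not closed in $M$. Choose a curve $\gamma_0$ in $f^{-1}(S)$ that converges to a point $x\in M\setminus f^{-1}(S)$. Then $f(x)=y$, and $f\circ\gamma_0=\eta\circ\theta$ for a positive semialgebraic function $\theta$ that tends to $0$. Near $0$ the function $\theta$ is continuous and strictly increasing, and $\gamma_0\circ\theta^{-1}$ is the desired lift.

Conversely, suppose that convergent curves lift. Let $S\subset N$ be semialgebraic with $f^{-1}(S)$ closed in $M$, and let $y\in N\cap\cl(S)$. Lift a curve in $S$ that converges to $y$. The limit $x$ of the lift lies in $f^{-1}(S)$, so $y=f(x)\in S$.
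\end{proof}

It follows that a geometric quotient $f:M\to N$ by $E$ satisfies
\begin{equation}\label{conv}
\gamma\too x\quad\Longleftrightarrow\quad f\circ\gamma\to f(x)
\end{equation}
for all curves $\gamma$ in $M$ and all $x\in M$. In particular, the geometric quotient is unique up to a semialgebraic homeomorphism.

\begin{lem}\label{diag}
Let $u:(0,1)^2\to R^m$ be semialgebraic and suppose that $v(s):=\lim_{t\to0}u(s,t)$ exists for each $s$. Then there is a semialgebraic $\tau_0:(0,1)\to(0,1)$ such that for all $\tau\leq\tau_0$ and $y\in R^m$ we have $u_\tau\to y$ if and only if $v\to y$.
\end{lem}
\begin{proof}
By semialgebraic choice there is $\tau_0$ such that $|u(s,t)-v(s)|<s$ whenever $0<t\leq\tau_0(s)$.
\end{proof}

\subsection{Standard parts}\label{std}
Let $\Oo$ be a convex subring of a real closed field $F$. It is a valuation ring, and we denote its maximal ideal by $\gtm$. By Zorn's lemma every subfield of $\Oo$ is contained in a maximal subfield $k$ of $\Oo$. Since $\Oo$ is integrally closed in $F$, the field $k$ is real closed. By maximality the ordered field $\Oo/\gtm$ is algebraic over $k$, so it equals $k$. Therefore
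$$
\Oo=k+\gtm,\qquad\gtm=\{x\in F:\ |x|<\veps\text{ for all positive }\veps\in k\}.
$$
We write $\st:\Oo\to k$ for the projection. In this situation the following holds.

\begin{thm}[Marker--Steinhorn \cite{ms}]\label{mst}
For every semialgebraic set $S\subset F^m$, the set $S\cap k^m$ is semialgebraic over $k$.
\end{thm}

\section{Simultaneous continuous extension of semialgebraic functions}\label{s2}

\subsection{Proof of Theorem \ref{ext}}
Write $\varphi_t:=\varphi(t,\cdot)$, and let $\|\cdot\|$ be the maximum norm on continuous semialgebraic functions on $Q$. The function $(t,t')\mapsto\|\varphi_t-\varphi_{t'}\|$ is semialgebraic. Let $\Bb$ be the set of all bounded semialgebraic functions $T\to R$, continuous or not. Call a finite tuple $g$ of elements of $\Bb$ \emph{sufficient} if for each $\veps>0$ there is $\rho>0$ such that
$$
|g(t)-g(t')|<\rho\quad\Longrightarrow\quad\|\varphi_t-\varphi_{t'}\|<\veps\qquad\text{for all }t,t'\in T.
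$$

\noindent{\em Strategy of the proof.} A sufficient tuple provides the map $j$. If there is none, we find two points over a valued real closed field at which all functions of $\Bb$ have the same residues, although the corresponding members of the family are not infinitesimally close. We then show that finitely many of these residues already determine a member of the family up to an infinitesimal error.

\medskip
\noindent{\bf Step 1.} {\em It is enough to find a sufficient tuple.} Let $g$ be sufficient and put $j:=g$ and $Z:=\cl(g(T))$. If $g(t)=g(t')$, then $\varphi_t=\varphi_{t'}$. Hence $\Phi_0(g(t),a):=\varphi(t,a)$ defines a bounded semialgebraic function on $g(T)\times Q$. By sufficiency and the Lipschitz condition it is uniformly continuous. The closure of its graph is closed and bounded, so it projects onto $Z\times Q$, and by uniform continuity this projection is injective. Thus the closure is the graph of a semialgebraic function $\Phi$. This function is continuous because its graph is closed and bounded.

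From now on we assume that no tuple is sufficient.

\medskip
\noindent{\bf Step 2.} {\em Construction of two points with the same residues.} For each finite set $g\subset\Bb$, semialgebraic choice gives a positive $\veps_g\in R$ and curves $t_g,t'_g$ in $T$ such that
$$
|g(t_g(s))-g(t'_g(s))|<s\quad\text{and}\quad\|\varphi_{t_g(s)}-\varphi_{t'_g(s)}\|\geq\veps_g\qquad\text{for all }s\in(0,1).
$$
Let $F_1$ be the real closed field of germs at $0^+$ of semialgebraic functions, and $\Oo_1$ the convex subring of bounded germs. We regard $t_g,t'_g$ as points of $T_{F_1}$. Choose an ultrafilter on the set of finite subsets of $\Bb$ that contains $\{g:\ h\in g\}$ for each $h\in\Bb$, and let $(F,\Oo)$ be the corresponding ultrapower of $(F_1,\Oo_1)$. Then $F$ is real closed and $\Oo$ is a convex subring that contains $R$. Let $\gtm$ be its maximal ideal. By \L o\'s's theorem, the points $t,t'\in T_F$ defined by $(t_g)_g$ and $(t'_g)_g$ satisfy
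\begin{gather}
h(t)-h(t')\in\gtm\quad\text{for all }h\in\Bb,\label{same}\\
\|\varphi_t-\varphi_{t'}\|\notin\gtm.\label{diff}
\end{gather}

\medskip
\noindent{\bf Step 3.} {\em Approximation of $\varphi_t$ and $\varphi_{t'}$ in a second family.} Let $F_0$ be the real closure of $R(t)$ in $F$. Its elements are the values at $t$ of the semialgebraic functions $T\to R$. Let $k_0$ be a maximal subfield of $\Oo\cap F_0$ that contains $R$, with standard part map $\st$. Choose a transcendence basis $c=(c_1,\ldots,c_r)$ of $k_0$ over $R$. Replacing $c_i$ with $c_i/(1+|c_i|)$, we may assume $|c_i|<1$. Then $c=g(t)$ for a tuple $g$ of semialgebraic functions on $T$, and after truncating them at $\pm1$ we have $g\in\Bb^r$.

For $a\in Q_{k_0}$ we have
$$
\st\varphi(t,a)=\sup\{b\in k_0:\ b<\varphi(t,a)\},
$$
where the supremum is taken in $k_0$. By Theorem \ref{mst} this function of $a$ is semialgebraic over $k_0$, and it is clearly $1$-Lipschitz. Each element of $k_0$ is the value at $c$ of a semialgebraic function defined over $R$. Hence there is a semialgebraic function $\theta:R^r\times Q\to R$ such that
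$$
\theta(c,a)=\st\varphi(t,a)\qquad\text{for all }a\in Q_{k_0}.
$$
Write $\theta_b:=\theta(b,\cdot)$, and replace $\theta_b$ with $0$ for those $b$ for which it is not $1$-Lipschitz. This does not change $\theta_c$.

For $a\in Q_{F_0}$ the Lipschitz conditions give
$$
\varphi(t,a)\equiv\varphi(t,\st a)\equiv\theta(c,\st a)\equiv\theta(c,a)\pmod{\gtm}.
$$
Since $t$ and $c$ have coordinates in $F_0$, the maximum of $|\varphi_t-\theta_c|$ is attained in $Q_{F_0}$. Therefore the function $h\in\Bb$ given by $h(u):=\min\{1,\|\varphi_u-\theta_{g(u)}\|\}$ satisfies $h(t)\in\gtm$. Put $c':=g(t')$. Applying \eqref{same} to $h$ and to the entries of $g$, we obtain
\begin{equation}\label{approx}
\|\varphi_t-\theta_c\|\in\gtm,\qquad\|\varphi_{t'}-\theta_{c'}\|\in\gtm,\qquad|c-c'|\in\gtm.
\end{equation}

\medskip
\noindent{\bf Step 4.} {\em The second family is continuous at $c$.} Let $Y\subset R^r$ be the semialgebraic set of points at which $b\mapsto\theta_b$ is not continuous for the norm $\|\cdot\|$. We claim that $\dim Y<r$.

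Let $b\in Y$. There are $\veps>0$, a curve $b(s)\to b$ and a curve $a(s)$ in $Q$ such that
$$
|\theta(b(s),a(s))-\theta(b,a(s))|\geq\veps\qquad\text{for all }s.
$$
Let $a_0\in Q$ be the limit of $a(s)$. If $a\in Q$ and $|a-a_0|<\veps/4$, then $|a-a(s)|<\veps/4$ for small $s$, and so $|\theta(b(s),a)-\theta(b,a)|\geq\veps/2$. Thus the set of discontinuities of $\theta$ has an $n$-dimensional fiber over each point of $Y$. As $\theta$ is semialgebraic, that set has dimension less than $r+n$. The claim follows.

The coordinates of $c$ are algebraically independent over $R$, so $c\notin Y_F$.

\medskip
\noindent{\bf Step 5.} {\em Conclusion.} Let $k$ be a maximal subfield of $\Oo$ that contains $k_0$, and let $\veps\in k$ be positive. Since $c\in k^r\setminus Y_k$, there is a positive $\rho\in k$ such that $\|\theta_b-\theta_c\|<\veps$ for all $b\in k^r$ with $|b-c|<\rho$. By the transfer principle the same implication holds for $b\in F^r$. It applies to $b=c'$ by \eqref{approx}. As $\veps$ was arbitrary, \S\ref{std} gives $\|\theta_{c'}-\theta_c\|\in\gtm$. Together with \eqref{approx}, this yields $\|\varphi_t-\varphi_{t'}\|\in\gtm$, contrary to \eqref{diff}.\qed

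\section{Limits of equivalence classes}\label{s3}

We first show that condition (S) is not necessary in general, and that each implication in \eqref{D} can fail.

\begin{example}\label{ex1}
Let $H:=\{(u,v)\in R^2:\ v\geq0\}$, let $o$ be the origin, and put
$$
H_1:=H\setminus\{o\},\qquad H_2:=\{v=0\},\qquad H_3:=\{v>0\}\cup\{o\}.
$$
For $I\subset\{1,2,3\}$ let $M_I:=\bigcup_{i\in I}H_i\times\{i\}$. Let $E$ be the closed relation whose classes are the nonempty fibers of the projection $f:M_I\to H$.

(i) For $I=\{1,2,3\}$, {\em the geometric quotient exists but \textup{(S)} fails.} A curve in $H$ with limit different from $o$ eventually lies in $H_1$. A curve with limit $o$ eventually lies in $H_2$ or in $H_3$. By Lemma \ref{lift}, $f$ is a geometric quotient.

Suppose that $K$ satisfies (S). Then $f|_K$ is surjective. It is also proper: if $\kappa$ is a curve in $K$ and $f\circ\kappa$ converges, there is a convergent curve $\gamma$ equivalent to $\kappa$, and (S) applied to $(\kappa,\gamma)$ shows that $\kappa$ converges in $K$. Choose a semialgebraic map $\sigma:(0,1)^2\to K$ with $f(\sigma(s,t))=(s,t)$. By properness, $\sigma(s,\cdot)$ converges to a point $\delta(s)\in K$ over $(s,0)$. Only $H_1$ contains both $(s,t)$ and $(s,0)$, so $\delta(s)\in H_1\times\{1\}$. By properness again, $\delta$ converges to a point of $H_1\times\{1\}$ over $o$. There is no such point.

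(ii) Now take $\sigma(s,t):=(s,t,1)$ and $\delta(s):=(s,0,1)$. For $I=\{1,2\}$ and $x=(o,2)$ we have $\delta\too x$ but not $\sigma\too x$. For $I=\{1,3\}$ and $x=(o,3)$ we have $\sigma\too x$ but not $\delta\too x$. In neither case does the geometric quotient exist.
\end{example}

\begin{example}\label{ex2}
The additive group $\R$ acts freely on the hypersurface $\{yz=u(u+1)\}\subset\R^4$ by
$$
r\cdot(w,y,u,z):=(w,\ y,\ u+yr,\ z+(2u+1)r+yr^2).
$$
Let $M$ be the invariant subset of this hypersurface defined by
$$
y>0\quad\text{or}\quad(y=0,\ u=0,\ w\neq0)\quad\text{or}\quad(y=0,\ u=-1,\ w=0).
$$
The orbits in $M$ are the fibers of the continuous map $(w,y)$, so the orbit space is Hausdorff. Put $\sigma(s,t):=(s,t,0,0)$, $\delta(s):=(s,0,0,0)$ and $x:=(0,0,-1,0)$. The point $\sigma(s,t)$ is in the orbit of $(s,t,-1,0)$, so $\sigma\too x$. On the other hand, $u=0$ on the orbit of $\delta(s)$ and $u=-1$ on the orbit of $x$, so $\delta\too x$ fails. By Theorem \ref{main} there is no geometric quotient.
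\end{example}

\subsection{Basic properties of limit models}
Theorem \ref{ext}, applied to $T:=M$ and $\varphi(x,a):=\dist(a,E(x))$, shows that $E$ has a limit model. Fix one, say $(Z,j,\Phi)$. Since $Z$ is closed and bounded, each curve $\gamma$ in $M$ and each semialgebraic map $\sigma:(0,1)^2\to M$ determine points
$$
z(\gamma):=\lim_{t\to0}j(\gamma(t))\in Z,\qquad z(\sigma):=\lim_{s\to0}\,\lim_{t\to0}j(\sigma(s,t))\in Z.
$$
These points record convergence modulo $E$.

\begin{lem}\label{limit}
Let $\gamma$ and $\sigma$ be as above, and let $a,x\in M$.
\begin{itemize}
\item[(i)] Some curve equivalent to $\gamma$ converges to $a$ if and only if $a\in L_{z(\gamma)}$. In particular, $\gamma\too x$ if and only if $L_{z(\gamma)}$ meets $E(x)$.
\item[(ii)] $\sigma\too x$ if and only if $L_{z(\sigma)}$ meets $E(x)$.
\item[(iii)] If $E$ is closed, then $L_{j(x)}=E(x)$, and $L_z$ lies in a single class for each $z\in B$.
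\end{itemize}
\end{lem}
\begin{proof}
(i) By continuity, $\dist(a,E(\gamma(t)))=\Phi(j(\gamma(t)),a)$ tends to $\Phi(z(\gamma),a)$. If a curve equivalent to $\gamma$ converges to $a$, this limit is $0$. Conversely, if the limit is $0$, choose semialgebraically a point $\gamma'(t)\in E(\gamma(t))$ with $|\gamma'(t)-a|<\dist(a,E(\gamma(t)))+t$. Then $\gamma'\to a$.

(ii) By Lemma \ref{diag} applied to $j\circ\sigma$, there is $\tau_0$ such that $z(\sigma_\tau)=z(\sigma)$ for all $\tau\leq\tau_0$. Now use (i).

(iii) The classes are closed in $M$, which gives the first assertion. Let $a,b\in L_z$. Since $j(M)$ is dense in $Z$, there is a curve $\gamma$ with $z(\gamma)=z$. By (i) there are curves equivalent to $\gamma$ that converge to $a$ and to $b$. As $E$ is closed, $(a,b)\in E$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{top}}\label{s4}

\subsection{Proof of Theorem \ref{main}}
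We prove a cycle of implications.

\medskip
\noindent{\bf Step 1.} {\em \textup{(i)} implies \textup{(ii)}.} Let $f$ be the geometric quotient, $(\sigma,\delta)$ a double curve and $x\in M$. By \eqref{conv}, $f(\sigma(s,\cdot))\to f(\delta(s))$ for each $s$. Let $\tau_0$ be given by Lemma \ref{diag} for $f\circ\sigma$. For all $\tau\leq\tau_0$ we have
$$
\sigma_\tau\too x\iff f\circ\sigma_\tau\to f(x)\iff f\circ\delta\to f(x)\iff\delta\too x.
$$
This proves \eqref{D}.

\medskip
\noindent{\bf Step 2.} {\em \textup{(ii)} implies \textup{(iii)}.} Let $\zeta$ be a curve in $B$ with limit $z\in Z$, and let $\delta$ be a curve in $M$ with $\delta(s)\in L_{\zeta(s)}$ for all $s$. We claim that for each $x\in M$,
\begin{equation}\label{key}
\delta\too x\quad\Longleftrightarrow\quad L_z\cap E(x)\neq\varnothing.
\end{equation}
Since $j(M)$ is dense in $Z$, there is a semialgebraic map $\sigma:(0,1)^2\to M$ with $|j(\sigma(s,t))-\zeta(s)|<t$. Then $z(\sigma(s,\cdot))=\zeta(s)$ for each $s$, and $z(\sigma)=z$. By Lemma \ref{limit}(i), $(\sigma,\delta)$ is a double curve. Now \eqref{key} follows from \eqref{D} and Lemma \ref{limit}(ii).

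Let $(z,z')\in B\times Z$ be in the closure of $E^\sharp$, and choose a curve $(\zeta,\zeta')$ in $E^\sharp$ that converges to it. Choose curves $\delta,\delta'$ with $\delta(s)\in L_{\zeta(s)}$ and $\delta'(s)\in L_{\zeta'(s)}$. They are equivalent by the definition of $E^\sharp$. Pick $x\in L_z$. By \eqref{key} for $\zeta$ we have $\delta\too x$, and hence $\delta'\too x$. By \eqref{key} for $\zeta'$, the set $L_{z'}$ meets $E(x)$. Thus $z'\in B$ and, by Lemma \ref{limit}(iii), $(z,z')\in E^\sharp$.

\medskip
\noindent{\bf Step 3.} {\em \textup{(iii)} implies \textup{(i)} and the last assertion.} Let $(\zeta,\zeta')$ be a curve in $E^\sharp$ such that $\zeta$ converges in $B$. The curve $\zeta'$ converges in $Z$, and by (iii) the limit of the pair lies in $E^\sharp$. So the first projection $E^\sharp\to B$ is proper. Theorem \ref{brum} gives a proper continuous semialgebraic surjection $p:B\to N$ whose fibers are the classes of $E^\sharp$.

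By Lemma \ref{limit}(iii) we have $j(M)\subset B$, so $f:=p\circ j:M\to N$ is a semialgebraic map. The same lemma shows that $f(x)=f(x')$ if and only if $(x,x')\in E$, and that
\begin{equation}\label{fp}
f(a)=p(z)\qquad\text{for all }z\in B\text{ and }a\in L_z.
\end{equation}
In particular, $f$ is surjective.

{\em The map $f$ is continuous.} Let $\gamma\to x$ in $M$. By Lemma \ref{limit}(i) we have $x\in L_{z(\gamma)}$, so $z(\gamma)\in B$. The continuity of $p$ and \eqref{fp} give $f\circ\gamma=p\circ j\circ\gamma\to p(z(\gamma))=f(x)$.

{\em The map $f$ is identifying.} Let $\eta$ be a curve that converges in $N$, and choose any curve $\gamma$ in $M$ with $f\circ\gamma=\eta$. Since $p$ is proper, $j\circ\gamma$ converges in $B$, that is, $L_{z(\gamma)}\neq\varnothing$. By Lemma \ref{limit}(i), some curve equivalent to $\gamma$ converges in $M$. That curve lifts $\eta$ near $0$, and Lemma \ref{lift} applies.\qed

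\subsection{Proof of Theorem \ref{top}}
Let $q:M\to M/E$ be the projection and fix a limit model $(Z,j,\Phi)$. Clearly (ii) implies (iii).

\medskip
\noindent{\bf Step 1.} {\em \textup{(i)} implies \textup{(ii)} and the last assertion.} By uniqueness we may assume that the geometric quotient is the map $f=p\circ j$ of Theorem \ref{main}. It suffices to show that an arbitrary subset $S\subset N$ is closed if $f^{-1}(S)$ is closed in $M$.

Let $y_i\in S$ converge to $y\in N$, and choose $x_i\in f^{-1}(y_i)$. Since $Z$ is compact, we may assume that $j(x_i)\to z\in Z$. By curve selection and the properness of $p$, the graph of $p$ is closed in $Z\times N$. Hence $z\in B$ and $p(z)=y$. Pick $a\in L_z$. Then $\dist(a,E(x_i))=\Phi(j(x_i),a)\to0$, so $a$ lies in the closed set $f^{-1}(S)$. By \eqref{fp}, $y=f(a)\in S$.

\medskip
Assume (iii) from now on. As $M/E$ is Hausdorff, $E$ is closed. By Theorem \ref{main} it remains to prove \eqref{D}.

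\medskip
\noindent{\bf Step 2.} {\em If $x_i\in M$ and $j(x_i)\to z$, then $q(x_i)\to q(x)$ if and only if $L_z$ meets $E(x)$.} Suppose first that $L_z\neq\varnothing$. For each $a\in L_z$ there are points $x_i'\in E(x_i)$ that converge to $a$, so $q(x_i)\to q(a)$. Limits in $M/E$ are unique, and the assertion follows.

Suppose now that $L_z=\varnothing$. For each $a\in M$ we have $\dist(a,E(x_i))\to\Phi(z,a)>0$, so some neighborhood of $a$ meets $E(x_i)$ for only finitely many $i$. Thus, for large $i_0$, the saturated set $A:=\bigcup_{i\geq i_0}E(x_i)$ is closed in $M$ and does not contain $x$. The complement of $q(A)$ is an open neighborhood of $q(x)$ that contains no $q(x_i)$ with $i\geq i_0$. Hence $q(x_i)$ does not converge to $q(x)$.

\medskip
Together with Lemma \ref{limit}(i), Step 2 shows that a curve $\gamma$ satisfies $\gamma\too x$ if and only if $q\circ\gamma\to q(x)$. Fix a double curve $(\sigma,\delta)$ and a point $x\in M$, and put $\zeta(s):=\lim_{t\to0}j(\sigma(s,t))$. Then $\zeta\to z(\sigma)$, and $q(\sigma(s,\cdot))\to q(\delta(s))$ for each $s$.

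\medskip
\noindent{\bf Step 3.} {\em If $\delta\too x$, then $\sigma\too x$.} Let $V_1\supset V_2\supset\cdots$ be a basis of open neighborhoods of $q(x)$. Choose $s_i\in(0,1/i)$ with $q(\delta(s_i))\in V_i$. Then choose $t_i$ so small that $x_i:=\sigma(s_i,t_i)$ satisfies
$$
q(x_i)\in V_i\quad\text{and}\quad|j(x_i)-\zeta(s_i)|<1/i.
$$
Thus $q(x_i)\to q(x)$ and $j(x_i)\to z(\sigma)$. By Step 2 and Lemma \ref{limit}(ii), $\sigma\too x$.

\medskip
\noindent{\bf Step 4.} {\em If $\sigma\too x$, then $\delta\too x$.} Otherwise $q\circ\delta$ does not converge to $q(x)$. By regularity there are a closed neighborhood $V$ of $q(x)$ and a sequence $s_i\to0$ with $q(\delta(s_i))\notin V$. Choose $t_i$ so small that $x_i:=\sigma(s_i,t_i)$ satisfies
$$
q(x_i)\notin V\quad\text{and}\quad|j(x_i)-\zeta(s_i)|<1/i.
$$
Then $j(x_i)\to z(\sigma)$. By Lemma \ref{limit}(ii) and Step 2, $q(x_i)\to q(x)$, a contradiction.\qed

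\subsection{Proof of Corollary \ref{cor1}}
(i) Let $f$ be a geometric quotient of $M$. By Lemma \ref{lift}, its restriction $E(S)=f^{-1}(f(S))\to f(S)$ is a geometric quotient for every semialgebraic $S\subset M$.

Conversely, assume that the quotient of $E(S)$ exists whenever $\dim S\leq2$. Let $(\gamma,\gamma')$ be a curve in $E$ that converges to $(x,x')\in M\times M$, and let $S$ be the union of the image of $\gamma$ and $\{x,x'\}$. The relation induced on $E(S)$ is closed, so $(x,x')\in E$. Hence $E$ is closed. Next let $(\sigma,\delta)$ be a double curve, let $x\in M$, and let $S$ be the union of $\{x\}$ and the images of $\sigma$ and $\delta$. For curves and points of the saturated set $E(S)$, the symbol $\too$ has the same meaning in $E(S)$ as in $M$. Theorem \ref{main} for $E(S)$ therefore gives \eqref{D}, and Theorem \ref{main} for $M$ gives the quotient.

(ii) The extension to $F$ of a limit model for $E$ is a limit model for $E_F$. Both the closedness of $E$ and condition (iii) of Theorem \ref{main} are first-order statements, so the transfer principle applies.

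(iii) We may assume that all $M_\lambda$ lie in one cube $Q$. Apply Theorem \ref{ext} to
$$
T:=\{(\lambda,x):\ x\in M_\lambda\},\qquad\varphi((\lambda,x),a):=\dist(a,E_\lambda(x)).
$$
The sets $Z_\lambda:=\cl(j(\{\lambda\}\times M_\lambda))$, with the restrictions of $j$ and $\Phi$, form a semialgebraic family of limit models. The closedness of $E_\lambda$ and condition (iii) of Theorem \ref{main} are then first-order conditions on $\lambda$.

(iv) We use the decidability of the theory of real closed fields. First test whether $E$ is closed. If it is, enumerate all triples of formulas until one defines a limit model. This is a decidable property of a triple, and the search ends by Theorem \ref{ext}. Then test condition (iii) of Theorem \ref{main}. If it holds, enumerate formulas until one defines a proper continuous surjection $p:B\to N$ whose fibers are the classes of $E^\sharp$. This property is also decidable, since properness means that the graph of $p$ is closed in $Z\times N$. The search ends by Theorem \ref{main}, and the output is $p\circ j$.\qed

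\subsection{Proof of Corollary \ref{cor2}}
The orbit relation is semialgebraic. The projection $M\to M/G$ is open, so $M/G$ is first countable, and the first assertion follows from Theorem \ref{top}. The action is proper in the sense of Palais if each point has a neighborhood $U$ such that every point of $M$ has a neighborhood $V$ for which $\{g\in G:\ gU\cap V\neq\varnothing\}$ is relatively compact. The orbit space of such an action is Hausdorff and completely regular \cite[\S1.2]{pa}, which gives the second assertion.\qed

\subsection{The o-minimal case}
{\em Theorems \ref{main} and \ref{ext} hold for definable sets and maps in any o-minimal expansion of a real closed field, and Theorem \ref{top} holds in any o-minimal expansion of the real field.}

The facts listed at the beginning of Section \ref{s1} and Theorem \ref{brum} are proved in this generality in \cite{d}, and Theorem \ref{mst} is proved for elementary substructures in \cite{ms}. The only other place where the argument depends on the structure is the choice of fields in Section \ref{s2}, which is modified as follows.

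Let $F_1$ be the elementary extension of $R$ formed by the germs of definable functions. The ring $\Oo_1$ is the convex hull of $R$, so it is $T$-convex in the sense of \cite{dl}, and so is its ultrapower $\Oo$. Let $F_0$ be the definable closure of $R$ and $t$. Take for $k_0$ a maximal elementary substructure of $F_0$ with $R\subset k_0\subset\Oo$, and for $k$ a maximal elementary substructure of $F$ with $k_0\subset k\subset\Oo$. By \cite[\S2]{dl} they have the properties stated in \S\ref{std}. Finally, take for $c$ a basis of $k_0$ over $R$ with respect to definable closure, so that $c$ lies in no set of dimension less than $r$ definable over $R$. With these choices Steps 1--5 are unchanged.

In particular, over $\R$ a semialgebraic equivalence relation that has a geometric quotient in some o-minimal expansion has a metrizable quotient space, and hence already has a semialgebraic geometric quotient.

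\end{document}
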